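\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\eqdef{\coloneqq}
\newcommand\set[1]{\left\{#1\right\}}
\newcommand\clset[1]{\mathrm{cl}\set{#1}}
\newcommand\bd[2]{\partial_{#1}^{#2}}
\newcommand\cp[1]{\,{\scriptstyle\#}_{#1}\,}
\newcommand\celto{\Rightarrow}
\newcommand\incl{\hookrightarrow}
\newcommand\gray{\otimes}
\newcommand\opp[1]{#1^{\mathrm{op}}}
\newcommand\un{\varepsilon}
\newcommand\arr{\vec{I}}
\newcommand\F{\mathsf{F}}
\newcommand\G{\mathsf{G}}
\newcommand\CA{\mathcal{C}_A}
\DeclareMathOperator{\Eqv}{Eqv}
\DeclareMathOperator{\Ho}{Ho}

\newtheoremstyle{result}{\topsep}{\topsep}{\itshape}{0pt}{\bfseries}{ ---}{5pt}{}
\newtheoremstyle{notion}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}
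  {\thmnumber{#2}\thmnote{\normalfont\ \ {\sffamily(#3)}.}}
\newtheoremstyle{aside}{\topsep}{\topsep}{}{0pt}{\sffamily\itshape}{ ---}{5pt}{}
\theoremstyle{result}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{notion}
\newtheorem{dfn}[thm]{}
\theoremstyle{aside}
\newtheorem{rmk}[thm]{Remark}
\setlist{itemsep=0pt,parsep=0pt,topsep=1ex}

\title{A short proof that the diagrammatic\\ $(\infty,n)$-model structures are monoidal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chanavat has shown that, for every $n \in \mathbb{N} \cup \set{\infty}$, the Gray product is compatible with the model structure for $(\infty,n)$-categories on diagrammatic sets.
We give a simpler proof, which uses neither marked diagrammatic sets nor formulas for the pasting decompositions of a Gray product.
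It rests on a class of horns that is visibly stable under Gray products, and on a criterion that recognises equivalences as the isomorphisms of an ordinary category.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The Gray product is the tensor product of higher categories whose internal homs consist of lax and oplax transformations.
Such a transformation $u$ assigns an arrow $u(y)$ to each object $y$, a $2$-cell $u(v)$ filling a naturality square to each arrow $v$, and so on in every dimension.
One expects that transformations can be composed, and that a transformation is invertible exactly when all its components are.
These two properties are essentially what it takes for the Gray product to respect weak equivalences.

We work with the \emph{diagrammatic sets} of Chanavat and Hadzihasanovic \cite{CHa,CHb,CHc}.
They carry a Gray product and, for each $n \le \infty$, a model structure presenting diagrammatic $(\infty,n)$-categories.
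The compatibility of the two was conjectured in \cite[Conjecture 6.4]{CHc} and established by Chanavat in \cite{Cha}.
Analogous results were known for strict $\omega$-categories \cite{AL} and for saturated complicial sets \cite{ORV}.
Our purpose is to give a simpler proof of Chanavat's theorem.

\begin{thm*}
For every $n \in \mathbb{N} \cup \set{\infty}$, the Gray product and the $(\infty,n)$-model structure make diagrammatic sets into a monoidal model category.
\end{thm*}

\noindent We deduce it from the two expected properties, which we prove directly.
Write $[Y,-]$ for the right adjoint of $- \gray Y$.

\begin{thm*}
If $W$ is an $(\infty,n)$-category, then so is $[Y,W]$ for every diagrammatic set $Y$.
A cell of positive dimension in $[Y,W]$ is an equivalence if and only if all its components are equivalences in $W$.
\end{thm*}

\subsection*{Relation to earlier work}

The proof in \cite{Cha} first treats a model structure on marked diagrammatic sets, then transfers the result along a Quillen equivalence.
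We stay with unmarked objects, and all we use about the model structure is what its cofibrations and fibrant objects are.
The two technical parts of that proof are replaced as follows.

The first part shows that marked horns are stable under pushout-product with boundary inclusions.
A marked horn is defined by the existence of a pasting decomposition, so one has to carry decompositions through a Gray product, which is done with a calculus of generalised pastings.
We observe that a smaller class of horns is enough.
These \emph{extremal} horns are defined by an incidence condition on elements, which passes to Gray products straight from the definition (Lemma \ref{lem:product}).
The condition forces \emph{any} decomposition into layers around the missing face to have the desired form (Lemma \ref{lem:one_sided}), so none has to be computed.

The second part shows that the product of an equivalence with a round diagram is an equivalence, by calculations with one-sided inverses, unitors and natural equivalences of contexts.
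We divide round diagrams by a congruence in which invertible contexts can be cancelled by definition.
These contexts then act as fully faithful functors between ordinary categories, and the calculations reduce to the fact that such functors reflect split epimorphisms and split monomorphisms.

No result of \cite{Cha} is used, but several ideas come from there: the use of products of horns, the treatment of the second variable by opposites, and the plan of Proposition \ref{prop:components}, where a coinduction is nested in an induction on dimension.
Coinduction up to pasting, of which Proposition \ref{prop:criterion} is a variant, appears in \cite[Lemma 5.31]{Had20} and \cite[Section 2.3]{Cha}, and our categories are relatives of the bicategories of \cite[Section 4]{CHb}.
The horn filling of Proposition \ref{prop:filling} is a special case of that of \cite{CHc}.
The path object of Section \ref{sec:monoidal} follows the reversible cylinders of \cite{LMW,CHc}, and the second theorem above is modelled on Joyal's pointwise criterion for quasi-categories \cite{Joy}.

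Besides the foundations of the subject and the existence of the model structure, we rely on one substantial result, the existence half of the division lemma of \cite{CHb}.
It is not a statement about Gray products, and it is a corollary of a theorem on which \cite{Cha} also depends.
We do not need, and do not reprove, the results of \cite{Cha} on marked diagrammatic sets and on products of arbitrary round diagrams.

\subsection*{Structure of the article}

Section \ref{sec:background} collects what we take from the literature.
Section \ref{sec:equivalences} proves the criterion for equivalences, and Section \ref{sec:horns} introduces extremal horns.
The two are combined in Section \ref{sec:homs} to describe the internal homs, and the main theorem follows in Section \ref{sec:monoidal}.

\section{Background on diagrammatic sets} \label{sec:background}

\subsection{Molecules}

Our terminology for molecules, round molecules, atoms and regular directed complexes is that of \cite{Had24}; it is summarised in the introduction of \cite{CHb}.
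We use freely that pastings $\cp{k}$ and boundaries $\bd{k}{\alpha}$ obey the laws of strict $\omega$-categories, that molecules are rigid, and that atoms and boundaries of round molecules are round.
Round molecules $S, T$ of equal dimension and with matching boundaries determine a unique atom $S \celto T$ with input $S$ and output $T$.
The greatest element of an atom $U$ is written $\top_U$.
The arrow $\arr$ has greatest element $1$, with input face $0^-$ and output face $0^+$.

\begin{dfn}[Exposed element]
Let $\alpha \in \set{-,+}$.
An \emph{$\alpha$-face} is an input face if $\alpha = -$ and an output face if $\alpha = +$, and $\Delta^\alpha z$ is the set of $\alpha$-faces of $z$.
An element of a molecule $P$ is \emph{$\alpha$-exposed} if it is not a $(-\alpha)$-face of any element of $P$.
By the definition of boundaries, the $i$-dimensional elements of $\bd{i}{\alpha} P$ are exactly the $\alpha$-exposed elements of dimension $i$.
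\end{dfn}

\begin{lem} \label{lem:round}
Let $P$ be a round molecule of dimension $k+1$ and $Q$ a molecule of dimension $\le k+1$.
Then $P \cp{k} Q$ and $Q \cp{k} P$ are round whenever they are defined.
\end{lem}
\begin{proof}
For $j < k$, the $j$-boundaries of $P \cp{k} Q$ are those of $P$.
The intersection $\bd{k}{-} P \cap \bd{k}{+} Q$ of its $k$-boundaries contains $\bd{k-1}{} P$ by globularity.
Since $P \cap Q = \bd{k}{+} P$, it is also contained in $\bd{k}{-} P \cap \bd{k}{+} P = \bd{k-1}{} P$.
The other case is symmetric.
\end{proof}

\begin{lem} \label{lem:layers}
Let $P$ be a molecule of dimension $m$ and $x \in P$ an element of dimension $m$.
There are molecules $\clset{x} = P_0 \subseteq \dots \subseteq P_m = P$ and decompositions
\[
    P_i = L_i \cp{i-1} P_{i-1} \cp{i-1} R_i, \qquad \dim L_i, \dim R_i \le i, \qquad 1 \le i \le m.
\]
\end{lem}
\begin{proof}
We iterate the existence of layerings \cite[Theorem 4.2.12]{Had24}: a molecule of dimension $\ge i$ with at most one maximal element of dimension $> i$ is a $\cp{i-1}$-composite of layers, each of which has exactly one maximal element of dimension $\ge i$.
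Starting from $i = m$, let $P_{i-1}$ be the layer of $P_i$ that contains $x$.
Let $L_i$ and $R_i$ be the composites of the layers before and after it, an empty composite being a boundary of $P_{i-1}$.
At the end, $x$ is the only maximal element of positive dimension in the molecule $P_0$, so $P_0 = \clset{x}$.
\end{proof}

\subsection{Equivalences and contexts}

Diagrammatic sets are presheaves on the Eilenberg--Zilber category of atoms and cartesian maps.
By \cite[Section 2]{CHa}, they contain the regular directed complexes as a full subcategory, compatibly with pushouts of inclusions.
Each diagrammatic set is built by attaching its non-degenerate cells along their boundaries in order of dimension, and the boundary inclusions of atoms generate the monomorphisms.

\begin{dfn}[Diagrams and units]
A morphism $u \colon U \to X$ is a \emph{pasting diagram}, a \emph{round diagram} or a \emph{cell} according as its \emph{shape} $U$ is a molecule, a round molecule or an atom.
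We write $u \colon a \celto b$ when its input is $a$ and its output is $b$, and $u \cp{} u'$ for the pasting of two $k$-dimensional diagrams at the $(k-1)$-boundary.
For $z \in U$, we write $u_z$ for the restriction of $u$ to $\clset{z}$; these are the \emph{cells of $u$}.

A diagram is \emph{degenerate} if it factors through a surjective cartesian map that lowers the dimension.
Every round diagram $a$ has a \emph{unit} $\un a \colon a \celto a$, natural in $X$.
This is a degenerate round diagram whose top-dimensional cells are all degenerate.
\end{dfn}

\begin{dfn}[Equivalence] \label{dfn:equivalence}
The set $\Eqv X$ of \emph{equivalences} is the largest set $B$ of round diagrams of positive dimension in $X$ with the following property: for each $u \colon a \celto b$ in $B$, there are round diagrams $u^R, u^L \colon b \celto a$ and members of $B$ of types
\[
    \un b \celto u^R \cp{} u \qquad \text{and} \qquad u \cp{} u^L \celto \un a.
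\]
We write $a \simeq b$ when there is an equivalence $a \celto b$.
\end{dfn}

\begin{dfn}[Context]
Let $s, t$ be parallel round diagrams of dimension $k-1 \ge 0$ in $X$, with shapes $S, T$.
A \emph{context of dimension $k$ on $(s,t)$} is a well-formed expression
\[
    \F = l_k \cp{k-1} \bigl( \cdots \cp{1} (l_1 \cp{0} - \cp{0} r_1) \cp{1} \cdots \bigr) \cp{k-1} r_k,
\]
where $l_i, r_i$ are pasting diagrams of dimension $\le i$, and the hole accepts pasting diagrams of dimension $\ge k$ with $(k-1)$-boundaries $s$ and $t$.
It turns diagrams of type $s \celto t$ into diagrams of a fixed type, its \emph{output type}.

The \emph{shape} of $\F$ is the molecule given by the same expression on shapes, with $S \celto T$ in the hole.
We call $\F$ \emph{round} if its shape is round.
As roundness is a condition on boundaries, for any round $a \colon s \celto t$ this holds if and only if $\F a$ is round.
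We call $\F$ \emph{invertible} if, for each $i$, the $i$-dimensional cells of $l_i$ and $r_i$ are equivalences.
By convention, the only context of dimension $0$ is the identity, which is round and invertible.
\end{dfn}

\begin{prop}[{\cite[Sections 1 and 2]{CHb}}] \label{prop:basic}
In every diagrammatic set, the following hold.
\begin{enumerate}
    \item Degenerate round diagrams are equivalences, and morphisms preserve equivalences.
    \item The relation $\simeq$ is an equivalence relation, under which the equivalences are closed.
    \item If $u$ is an equivalence, then so are its inverses $u^R$ and $u^L$.
    \item \emph{(Unitors.)} If $u \colon a \celto b$ is round, then $\un a \cp{} u \simeq u \simeq u \cp{} \un b$.
    More generally, $u \cp{} \F(\un c) \simeq u$ whenever $b = \F c$ for a context $\F$ and a round diagram $c$, both of dimension $\dim b$.
\end{enumerate}
\end{prop}

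\noindent The last relation is witnessed by the right unitor of $u$ at the subdiagram $c$ of $b$.

\begin{thm}[{Division lemma, \cite[Section 5]{CHb}}] \label{thm:division}
Let $\F$ be an invertible round context on $(s,t)$ in any diagrammatic set, and let $b$ be a round diagram of its output type.
There is a round diagram $a \colon s \celto t$ with $\F a \simeq b$.
\end{thm}

\begin{rmk}
In \cite{CHb}, this is stated for the \emph{weakly invertible} round contexts, which are generated by pasting equivalences at subdiagrams of boundaries.
Invertible contexts are of this kind, since $l_i$ and $r_i$ can be pasted one layer, hence one $i$-cell, at a time.
In dimension $0$ the statement is trivial.
\end{rmk}

\subsection{Gray products and model structures}

\begin{dfn}[Gray product] \label{dfn:gray}
The Gray product $P \gray Q$ of regular directed complexes is the product of their posets, oriented by
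\begin{equation} \label{eq:faces}
    \Delta^\alpha (z,y) = \bigl(\Delta^\alpha z \times \set{y}\bigr) \cup \bigl(\set{z} \times \Delta^{(-)^{\dim z}\alpha} y\bigr).
\end{equation}
It preserves atoms, and extends by Day convolution to a biclosed monoidal structure on diagrammatic sets, whose unit is the point.
We recall two elementary consequences from \cite[Section 3]{CHa}.
\begin{enumerate}
    \item Every cell of $X \gray Y$ is degenerate or of the form $u \gray v$ for cells $u, v$.
    The cell $u \gray v$ is degenerate if $u$ or $v$ is.
    \item For monomorphisms $X \incl X'$ and $Y \incl Y'$, the \emph{pushout-product}
    \[
        X' \gray Y \amalg_{X \gray Y} X \gray Y' \longrightarrow X' \gray Y'
    \]
    is a monomorphism.
    For closed subsets of regular directed complexes, it is the inclusion of $X' \gray Y \cup X \gray Y'$.
\end{enumerate}
\end{dfn}

\begin{dfn}[Opposite]
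Reversing the orientation of the faces of odd-dimensional elements is an involution $\opp{(-)}$ of regular directed complexes and cartesian maps.
It preserves atoms, molecules and roundness.
Depending on the parity of $k$, it keeps or swaps the two $k$-boundaries and the two factors of a $\cp{k}$-pasting \cite[Section 7.5]{Had24}.
It induces an involution of diagrammatic sets, with a natural isomorphism
\begin{equation} \label{eq:op}
    \opp{(X \gray Y)} \cong \opp{Y} \gray \opp{X}.
\end{equation}
Indeed, for atoms the exchange of coordinates is such an isomorphism by \eqref{eq:faces}, and both sides preserve colimits in each variable.
\end{dfn}

\begin{dfn}[$(\infty,n)$-category]
A \emph{weak composite} of a round diagram $u$ is a cell $c$ with $u \simeq c$.
A diagrammatic set is an \emph{$(\infty,n)$-category} if its round diagrams all have weak composites and its cells of dimension $> n$ are all equivalences.
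\end{dfn}

\begin{thm}[{\cite{CHc}}]
For $n \in \mathbb{N} \cup \set{\infty}$, diagrammatic sets carry a model structure with the monomorphisms as cofibrations and the $(\infty,n)$-categories as fibrant objects.
\end{thm}

\noindent This is the \emph{$(\infty,n)$-model structure}.
It is the only one with these properties, because cofibrations and fibrant objects determine a model structure \cite[Proposition E.1.10]{Joy}.
We fix $n$ for the rest of the article.

\section{Equivalences as isomorphisms} \label{sec:equivalences}

Throughout this section, $X$ is a diagrammatic set and $A$ is a set of round diagrams of positive dimension in $X$, which we would like to prove are equivalences.

\subsection{A category of round diagrams}

\begin{dfn}[Congruence generated by $A$]
Let $\approx$ be the smallest equivalence relation on the round diagrams of $X$ that satisfies the following rules, where $a, b$ are parallel round diagrams and $\F$ is a round context of the same dimension that applies to them.
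\begin{enumerate}[(R1)]
    \item If some $h \colon a \celto b$ belongs to $A \cup \Eqv X$, then $a \approx b$.
    \item If $a \approx b$, then $\F a \approx \F b$.
    \item If $\F$ is invertible and $\F a \approx \F b$, then $a \approx b$.
\end{enumerate}
Related diagrams are parallel, since the relation of being parallel satisfies the rules.
\end{dfn}

\begin{dfn}[The category $\CA$]
The objects of $\CA$ are the round diagrams of $X$, and the morphisms from $a$ to $b$ are the $\approx$-classes of round diagrams $a \celto b$.
Composition is pasting, and is written in diagrammatic order.
It is well defined by Lemma \ref{lem:round} and (R2), it is associative, and the units are identities thanks to the unitors.

A diagram need not be round to name a morphism.
Let $a$ be round of dimension $k$, and let $p$ be a pasting diagram of dimension $\le k+1$ with $\bd{k}{-} p = a$.
By Lemma \ref{lem:round}, $\un a \cp{k} p$ is round, and therefore so is $b \eqdef \bd{k}{+} p$.
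We let $[p] \colon a \to b$ be the class of $\un a \cp{k} p$.
Then $[a]$ is the identity, and $[p]$ is the class of $p$ when $p \colon a \celto b$ is round.
Moreover, for $q$ of dimension $\le k+1$ with $\bd{k}{-} q = b$,
\begin{equation} \label{eq:composition}
    [p \cp{k} q] = [p]\,[q],
\end{equation}
as we see by applying the round context $- \cp{k} q$ to $(\un a \cp{k} p) \cp{k} \un b \approx \un a \cp{k} p$.
\end{dfn}

\begin{lem} \label{lem:functor}
Let $\F$ be a round context of dimension $k$.
Then $a \mapsto \F a$ and $[p] \mapsto [\F p]$, for round $p$, define a functor $\F_*$ to $\CA$ from its full subcategory on the $k$-dimensional diagrams to which $\F$ applies.
If $\F$ is invertible, then $\F_*$ is fully faithful.
\end{lem}
\begin{proof}
On morphisms from $a$ to $b$, the assignment is induced by the context
\[
    \F' \eqdef \un(\F a) \cp{k} \F(-)
\]
of dimension $k+1$ on $(a,b)$.
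This is round by Lemma \ref{lem:round}, so $\F_*$ is well defined by (R2).
It preserves composition by \eqref{eq:composition} and the interchange law $\F(p \cp{k} q) = \F p \cp{k} \F q$.
It preserves identities because $\F'(\un a) \simeq \un(\F a)$ by a unitor.

If $\F$ is invertible, then so is $\F'$, as the top-dimensional cells of a unit are degenerate.
Then $\F_*$ is full by Theorem \ref{thm:division} and faithful by (R3).
\end{proof}

\begin{lem} \label{lem:top_cells}
The class of an equivalence is invertible in $\CA$.
So is $[p]$, for any pasting diagram $p$ of dimension $\le k+1$ whose input $k$-boundary is round of dimension $k$ and whose $(k+1)$-dimensional cells are equivalences.
\end{lem}
\begin{proof}
By (R1), the class of an equivalence has an inverse on each side.
For the second claim, we use induction on the number of $(k+1)$-dimensional cells of $p$.
If there are none, $[p]$ is an identity.
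Otherwise, Lemma \ref{lem:layers} gives $p = l \cp{k} \F c \cp{k} r$, where $c$ is one of these cells, $\F$ is a context of dimension $k$, and $l, r$ have fewer such cells than $p$.
The context $\F$ is round because $\F(\bd{}{-} c) = \bd{k}{+} l$ is round.
Thus $[p] = [l] \, \F_*[c] \, [r]$ is a composite of isomorphisms.
\end{proof}

\subsection{Recognising equivalences}

\begin{prop} \label{prop:criterion}
Suppose that $[h]$ is invertible in $\CA$ for every $h \in A$.
Then $A \subseteq \Eqv X$, and the relations $\approx$ and $\simeq$ coincide.
\end{prop}
\begin{proof}
Consider the relation of being isomorphic as objects of $\CA$.
It satisfies (R1) by the hypothesis and Lemma \ref{lem:top_cells}, and it satisfies (R2) and (R3) by Lemma \ref{lem:functor}.
It therefore contains $\approx$.
In other words, if $B$ is the set of round diagrams that represent isomorphisms of $\CA$, then $a \approx b$ implies that $B$ has a member of type $a \celto b$.

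Let $u \colon a \celto b$ be in $B$, and let $u'$ represent its inverse.
Then $\un b \approx u' \cp{} u$ and $u \cp{} u' \approx \un a$, so $B$ has members of types $\un b \celto u' \cp{} u$ and $u \cp{} u' \celto \un a$.
By Definition \ref{dfn:equivalence}, $B \subseteq \Eqv X$.
Hence $A \subseteq \Eqv X$ and $\approx$ implies $\simeq$.
The converse implication is part of (R1).
\end{proof}

\begin{rmk} \label{rmk:congruence}
Taking $A = \varnothing$ recovers the fact that round contexts preserve $\simeq$.
\end{rmk}

\section{Extremal horns} \label{sec:horns}

\subsection{Extremal faces}

\begin{dfn}[Extremal face]
Let $Z$ be an atom and $x$ an $\alpha$-face of $\top_Z$.
The \emph{collar} of $x$ is the set $N(x)$ of $\alpha$-exposed elements of $Z$ that are not in $\clset{x}$; it always contains $\top_Z$.
We call $x$ an \emph{extremal face of $Z$} if every element of $N(x)$ has an $\alpha$-face in $\clset{x}$.
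\end{dfn}

\begin{lem} \label{lem:examples}
Let $Z$ be an atom of dimension $k+1$, and let $U, U'$ be atoms of dimension $k$.
\begin{enumerate}
    \item If $\bd{}{+} Z = U$, then $\top_U$ is extremal, with collar $\set{\top_Z}$.
    \item If $k > 0$, and $\bd{}{+} Z = U' \cp{} U$ or $\bd{}{-} Z = U \cp{} U'$, then $\top_U$ is extremal, with collar $\set{\top_Z, \top_{U'}}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha$ be the sign of the face $\top_U$.
In each case $\bd{i}{\alpha} Z = \bd{i}{\alpha} U \subseteq U$ for $i < k$, so the collar is as stated.
The element $\top_Z$ has the $\alpha$-face $\top_U$, and the $\alpha$-faces of $\top_{U'}$, of which there is at least one, lie in $\bd{}{\alpha} U' = \bd{}{-\alpha} U$.
\end{proof}

\begin{lem} \label{lem:product}
Let $x$ be an extremal face of $Z$ and let $V$ be an atom.
Then $(x,\top_V)$ is an extremal face of $Z \gray V$ of the same sign, and its collar is contained in $N(x) \times V$.
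\end{lem}
\begin{proof}
By \eqref{eq:faces}, if $z'$ is a face of $z$, then $(z',y)$ is a face of $(z,y)$ with the same sign.
So $(x,\top_V)$ has the same sign $\alpha$ as $x$, and if $(z,y)$ is $\alpha$-exposed, then so is $z$.
If in addition $(z,y) \not\le (x,\top_V)$, then $z \not\le x$, whence $z \in N(x)$.
Thus $z$ has an $\alpha$-face $z' \le x$, and $(z,y)$ has the $\alpha$-face $(z',y) \le (x,\top_V)$.
\end{proof}

\begin{lem} \label{lem:one_sided}
Let $x$ be an extremal output face of $Z$, of dimension $m$.
Then
\[
    \bd{}{+} Z = L_m \cp{m-1} \bigl( \cdots \cp{1} (L_1 \cp{0} \clset{x}) \bigr),
\]
where $\dim L_i \le i$ and the $i$-dimensional elements of $L_i$ belong to $N(x)$.
For an extremal input face, the same holds for $\bd{}{-} Z$ with all factors on the right.
\end{lem}
\begin{proof}
Take any decomposition of $\bd{}{+} Z$ around $x$ as in Lemma \ref{lem:layers}.
We show by downward induction that $\bd{i}{+} P_i = \bd{i}{+} Z$, which is clear for $i = m$, and obtain the statement along the way.

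Assume this equation for some $i > 0$, and let $z$ be an $i$-dimensional element of $L_i$ or $R_i$.
These two molecules have dimension $\le i$ and meet $P_{i-1}$ in dimension $< i$, so $z$ is maximal in $P_i$ and $z \not\le x$.
In particular $z \in \bd{i}{+} P_i = \bd{i}{+} Z$, and so $z \in N(x)$.
By extremality, $z$ has an output face $z' \le x$.
If $z$ were in $R_i$, then $z'$ would be an $(i-1)$-dimensional element of $P_{i-1} \cap R_i = \bd{i-1}{-} R_i$, and such an element is not an output face of any element of $R_i$.
Hence $\dim R_i < i$, which means that $P_i = L_i \cp{i-1} P_{i-1}$.
By globularity, $\bd{i-1}{+} P_{i-1} = \bd{i-1}{+} P_i = \bd{i-1}{+} Z$.

For an input face, exchange the signs and the roles of $L_i$ and $R_i$.
\end{proof}

\subsection{Fillers}

\begin{dfn}[Extremal horn]
The \emph{horn} of an extremal face $x$ of $Z$ is the closed subset $\Lambda^x \eqdef Z \setminus \set{\top_Z, x}$.
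\end{dfn}

\begin{prop} \label{prop:filling}
Let $W$ be an $(\infty,n)$-category and $x$ an extremal face of $Z$.
Let $f \colon \Lambda^x \to W$ be such that $f_z$ is an equivalence for all $z \in N(x) \setminus \set{\top_Z}$.
Then $f$ extends to a cell $Z \to W$ that is an equivalence.
\end{prop}
\begin{proof}
Let $\alpha$ be the sign of $x$, and let $b$ be the restriction of $f$ to $\bd{}{-\alpha} Z$.
The restrictions of $f$ to the factors in Lemma \ref{lem:one_sided} form an invertible context $\F$, which is round because its shape is $\bd{}{\alpha} Z$.
By Theorem \ref{thm:division}, there is a round diagram $a$ with $\F a \simeq b$.
By Remark \ref{rmk:congruence}, we may replace $a$ with a weak composite, so that $a$ has shape $\clset{x}$.
Choose an equivalence with $\alpha$-boundary $\F a$ and $(-\alpha)$-boundary $b$.
A weak composite of it is an equivalence of shape $Z$ that extends $f$.
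\end{proof}

\section{Internal homs} \label{sec:homs}

In this section, $W$ is an $(\infty,n)$-category and $Y$ is any diagrammatic set.

\subsection{Weak composites}

\begin{dfn}[Pointwise equivalence]
A cell $u \colon U \to [Y,W]$ is the same as a morphism $U \gray Y \to W$.
Its \emph{component} at a cell $v \colon V \to Y$ is the composite cell
\[
    u(v) \colon U \gray V \to U \gray Y \to W.
\]
We have $u(v)_{(z,y)} = u_z(v_y)$, and $u(v)$ is degenerate if $u$ or $v$ is.
A cell $u$ of positive dimension is a \emph{pointwise equivalence} if all its components are equivalences.
\end{dfn}

\begin{lem} \label{lem:hom_filling}
Let $x$ be an extremal face of $Z$, and let $f \colon \Lambda^x \to [Y,W]$ be such that $f_z$ is a pointwise equivalence for all $z \in N(x) \setminus \set{\top_Z}$.
Then $f$ extends to a pointwise equivalence $h \colon Z \to [Y,W]$.
\end{lem}
\begin{proof}
The object $Z \gray Y$ is obtained from $\Lambda^x \gray Y$ by attaching, for each non-degenerate cell $v \colon V \to Y$ in order of dimension, a copy of $Z \gray V$ along
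\[
    \Lambda^x \gray V \cup Z \gray \partial V = \Lambda^{(x,\top_V)}.
\]
We define equivalences $h(v)$ in this order; components at degenerate cells are automatically equivalences.
By Lemma \ref{lem:product}, the face $(x,\top_V)$ is extremal, and each element $(z,y) \neq (\top_Z,\top_V)$ of its collar has $z \in N(x)$.
If $z \neq \top_Z$, the cell already assigned to $(z,y)$ is $f_z(v_y)$, an equivalence by hypothesis.
If $z = \top_Z$, it is $h(v_y)$, an equivalence by induction.
Proposition \ref{prop:filling} now provides $h(v)$.
\end{proof}

\begin{prop} \label{prop:hom}
Pointwise equivalences are equivalences in $[Y,W]$, and $[Y,W]$ is an $(\infty,n)$-category.
\end{prop}
\begin{proof}
Let $A$ be the set of pointwise equivalences, and let $u \colon a \celto b$ be in $A$, with shape $U = (S \celto T)$.
Let $U' \eqdef (T \celto S)$, let $E$ be the shape of $\un a$, and let $Z \eqdef (E \celto U \cp{} U')$.
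By Lemma \ref{lem:examples}, $\top_{U'}$ is an extremal face of $Z$ with collar $\set{\top_Z, \top_U}$.
Its horn is the union of $E$ and $U$ along their inputs, which we map to $[Y,W]$ by $\un a$ and $u$.
Lemma \ref{lem:hom_filling} yields a member of $A$ of type $\un a \celto u \cp{} u'$ for some cell $u'$.
In the same way, using an extremal input face, we find a member of $A$ of type $u'' \cp{} u \celto \un b$.
So $[u]$ is invertible in $\CA$, and Proposition \ref{prop:criterion} gives the first claim.

Next, let $p \colon P \to [Y,W]$ be a round diagram.
If $\dim P = 0$, it is already a cell.
Otherwise, let $U \eqdef (\bd{}{-} P \celto \bd{}{+} P)$ and $Z \eqdef (P \celto U)$.
By Lemma \ref{lem:examples}, $\top_U$ is an extremal face of $Z$ with collar $\set{\top_Z}$, and its horn is $P$.
Lemma \ref{lem:hom_filling} yields a pointwise equivalence, hence an equivalence, from $p$ to a cell.

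Finally, the components of a cell of dimension $> n$ have dimension $> n$.
Such a cell is thus a pointwise equivalence, hence an equivalence.
\end{proof}

\subsection{Components of equivalences}

\begin{prop} \label{prop:components}
Every cell of $[Y,W]$ that is an equivalence is a pointwise equivalence.
\end{prop}
\begin{proof}
For $d \ge 0$, let $A$ be the set of all components $u(v)$, where $u$ is a cell and an equivalence in $[Y,W]$, and $v$ is a cell of dimension $d$ in $Y$.
We prove that $A \subseteq \Eqv W$ by induction on $d$.
By Proposition \ref{prop:criterion}, it is enough to show that each $c = u(v)$ in $A$ has an invertible class in $\CA$.

Let $u \colon a \celto b$ have shape $U$, let $v$ have shape $V$, and let $m \eqdef \dim c = \dim U + d$.
Since $[Y,W]$ has weak composites, Proposition \ref{prop:basic} and Remark \ref{rmk:congruence} give \emph{cells}
\[
    u' \colon b \celto a, \qquad h \colon \un b \celto u' \cp{} u,
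\]
which are both equivalences.
Call their shapes $U'$ and $Z$.
The cell $h(v)$ belongs to $A$, and we look at its two boundaries.

Let $e$ be its input.
By \eqref{eq:faces}, each top-dimensional cell of $e$ is either $h_z(v)$, with $h_z$ a top-dimensional cell of $\un b$, or $h(v_y)$, with $\dim y = d-1$.
The former are degenerate, and the latter are equivalences by induction.
So $[e]$ is invertible by Lemma \ref{lem:top_cells}.

For the output, Lemmas \ref{lem:examples} and \ref{lem:product} show that $(\top_U,\top_V)$ is an extremal output face of $Z \gray V$, whose collar is contained in $\set{\top_Z,\top_{U'}} \times V$.
By Lemma \ref{lem:one_sided},
\[
    \bd{}{+} h(v) = l_m \cp{m-1} \G c, \qquad \G \eqdef l_{m-1} \cp{m-2} \bigl( \cdots \cp{1} (l_1 \cp{0} -) \bigr),
\]
where every $i$-dimensional cell of $l_i$ is of the form $h(v_y)$ or $u'(v_y)$, and $\G$ is the identity if $m = 1$.
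Both $h$ and $u'$ have dimension at least $\dim U$, so $i < m$ forces $\dim y < d$.
By induction, the context $\G$ is therefore invertible.
It is also round, because $\G(\bd{}{+} c) = \bd{m-1}{+} h(v)$ is round.

Applying (R1) to $h(v)$, we get $[e] = [l_m] \, \G_*[c]$.
Since $[e]$ is invertible, $\G_*[c]$ is a split epimorphism.
Since $\G_*$ is fully faithful by Lemma \ref{lem:functor}, so is $[c]$.

Now run the same argument with cells $u'' \colon b \celto a$ and $h' \colon u \cp{} u'' \celto \un a$ that are equivalences.
This time $\top_U$ is an extremal input face, and we find that a composite $\G'_*[c] \, [r_m]$ is invertible, for an invertible round context $\G'$.
Thus $[c]$ is also a split monomorphism, and hence is invertible.
\end{proof}

\noindent Propositions \ref{prop:hom} and \ref{prop:components} together are the second theorem of the introduction.

\section{The Gray product is a Quillen bifunctor} \label{sec:monoidal}

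We write $\Ho$ for the homotopy category of the $(\infty,n)$-model structure, and use two standard facts \cite[Section 1.2]{Hov}.
As every $X$ is cofibrant, $\Ho(X,W)$ is, for fibrant $W$, the set of morphisms $X \to W$ modulo left homotopy through any one cylinder on $X$.
A morphism $f$ is a weak equivalence if and only if $\Ho(f,W)$ is bijective for all fibrant $W$.

\subsection{Homotopies and opposites}

\begin{dfn}[Reversible homotopy]
A \emph{reversible homotopy} from $f \colon X \to W$ to $g \colon X \to W$ is a morphism $\arr \gray X \to W$ that restricts to $f$ at $0^-$ and to $g$ at $0^+$, and sends $\arr \gray u$ to an equivalence for every cell $u$ of $X$.
The last condition is automatic for degenerate $u$.
\end{dfn}

\begin{lem} \label{lem:homotopy}
Let $W$ be an $(\infty,n)$-category.
Two morphisms $f, g \colon X \to W$ are equal in $\Ho$ if and only if there is a reversible homotopy from $f$ to $g$.
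\end{lem}
\begin{proof}
Suppose that $f = g$ in $\Ho$.
Factor the codiagonal as a cofibration $X \amalg X \incl C$ followed by an acyclic fibration $\pi \colon C \to X$, and extend $(f,g)$ to $\gamma \colon C \to W$.
The morphism $\pi$ reflects equivalences.
Indeed, if $\pi u$ is an equivalence, we can lift first its inverses and then their witnesses along $\pi$, with prescribed boundaries, so the set of such round diagrams $u$ has the property in Definition \ref{dfn:equivalence}.
Lift the projection $\arr \gray X \to X$ to a morphism $\sigma \colon \arr \gray X \to C$ under $X \amalg X$.
Each cell $\sigma(\arr \gray u)$ lies over a degenerate cell, so it is an equivalence.
Hence $\gamma \circ \sigma$ is a reversible homotopy.

Conversely, let $\Gamma$ be the diagrammatic set whose cells of shape $U$ are the reversible homotopies $\arr \gray U \to W$, with its two endpoint morphisms $e^-, e^+ \colon \Gamma \to W$.
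Morphisms $X \to \Gamma$ are the reversible homotopies on $X$, so it suffices to show that $e^- = e^+$ in $\Ho$.
By Lemmas \ref{lem:examples} and \ref{lem:product}, $(0^+,\top_U)$ is an extremal face of $\arr \gray U$ with collar contained in $\set{1} \times U$.
A lifting problem for $e^-$ against $\partial U \incl U$ is a morphism from the horn of this face to $W$ that sends $(1,y)$ to an equivalence for every $y \in \partial U$.
Proposition \ref{prop:filling} solves it, so $e^-$ is an acyclic fibration.
The constant homotopy is a common section of $e^-$ and $e^+$.
It is invertible in $\Ho$ because $e^-$ is, and therefore $e^- = e^+$ in $\Ho$.
\end{proof}

\begin{lem} \label{lem:opposite}
The involution $\opp{(-)}$ preserves weak equivalences.
\end{lem}
\begin{proof}
We first apply Proposition \ref{prop:criterion} in $\opp{X}$ to $A \eqdef \set{\opp{u} \mid u \in \Eqv X}$.
Let $u \colon a \celto b$ be an equivalence in $X$.
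The opposites of its two witnesses are in $A$, so
\[
    \opp{(u^R \cp{} u)} \approx \opp{(\un b)}, \qquad \opp{(u \cp{} u^L)} \approx \opp{(\un a)}.
\]
The right-hand sides are degenerate, so their classes are invertible.
Of the left-hand sides, one is a pasting that begins with $\opp{u}$ and the other is a pasting that ends with $\opp{u}$.
Hence $[\opp{u}]$ is invertible, and we conclude that $A \subseteq \Eqv \opp{X}$.

It follows that $\opp{(-)}$ preserves $\simeq$, weak composites, and $(\infty,n)$-categories.
It also preserves monomorphisms.
Transporting the model structure along this involution thus changes neither the cofibrations nor the fibrant objects, so it gives back the same model structure.
\end{proof}

\subsection{The main theorem}

\begin{thm} \label{thm:main}
For every $n \in \mathbb{N} \cup \set{\infty}$, the Gray product and the $(\infty,n)$-model structure make diagrammatic sets into a monoidal model category.
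\end{thm}
\begin{proof}
Let $X, Y$ be diagrammatic sets and $W$ an $(\infty,n)$-category.
By the description of the cells of $X \gray Y$ in \ref{dfn:gray}, a morphism $\arr \gray X \gray Y \to W$ is a reversible homotopy if and only if it sends $\arr \gray u \gray v$ to an equivalence for all cells $u$ of $X$ and $v$ of $Y$.
This says that its transpose $\arr \gray X \to [Y,W]$ sends each $\arr \gray u$ to a pointwise equivalence.
By Propositions \ref{prop:hom} and \ref{prop:components}, this holds if and only if the transpose is a reversible homotopy.
Since $[Y,W]$ is an $(\infty,n)$-category, Lemma \ref{lem:homotopy} shows that the adjunction descends to a bijection
\[
    \Ho(X \gray Y, W) \cong \Ho(X, [Y,W]),
\]
natural in $X$.
Therefore $- \gray Y$ preserves weak equivalences, for every $Y$.
By \eqref{eq:op} and Lemma \ref{lem:opposite}, so does $Y \gray -$.

Now let $i \colon X \incl X'$ and $j \colon Y \incl Y'$ be cofibrations, and let $k \colon D \to X' \gray Y'$ be their pushout-product, which is a cofibration by \ref{dfn:gray}.
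Suppose that $i$ is acyclic.
Then $i \gray Y$ is an acyclic cofibration, and so is its pushout $X \gray Y' \to D$.
The composite of the latter with $k$ is the weak equivalence $i \gray Y'$, so $k$ is acyclic by two-out-of-three.
If $j$ is acyclic, we argue in the same way with $X \gray j$ and $X' \gray j$.
This proves the pushout-product axiom, and the unit axiom holds because the monoidal unit is cofibrant.
\end{proof}

\end{document}
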